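# The exact smoothing range for joint inference in partially linear single-index models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the smoothing spline estimator of order $m\ge2$ in the partially linear single-index model, with penalty parameter $\lambda=h^{2m}$. Tang and Dette gave a joint Bahadur representation and a joint central limit theorem for $n^{-1/(2m+1)}\lesssim h\ll n^{-1/(3m-1)}$. This range is empty for cubic splines. We prove both results for
$$n^{-1/3}\ll h\lesssim n^{-1/(4m-2)},$$
allowing heteroscedastic errors with finitely many moments. Both endpoints are sharp for the representation. At $h\asymp n^{-1/3}$ we find a new limit law: the link and parameter estimators remain asymptotically independent, but the parametric covariance gains an explicit extra term.

## 1. Setting and previous results

We observe $n$ independent copies of $(X,Z,Y)\in\mathbb R^p\times\mathbb R^q\times\mathbb R$, where $p\ge2$, $q\ge0$ and
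$$Y=g_0(U)+Z^\top\gamma_0+\varepsilon,\qquad U=X^\top\beta_0 .$$
Write $P_n$ for the sample mean and fix an integer $m\ge2$. The estimator $(\hat g,\hat\beta,\hat\gamma)$ is any global minimiser of
$$P_n\{Y-g(X^\top\beta)-Z^\top\gamma\}^2+\lambda J(g),\qquad J(g)=\int_{\mathbb R}(g^{(m)})^2 .\tag{1}$$
Here $\beta$ ranges over a subset $\mathcal B$ of the unit sphere containing a neighbourhood of $\beta_0$. Integrating instead over an interval containing all values $X^\top\beta$ gives the same estimator on that interval. The parameter $\lambda=h^{2m}$ is deterministic.

To my knowledge, the best previous results for this estimator are the following.

* Kuchibhotla and Patra [KP] prove asymptotic normality of $\hat\beta$ for $m=2$, $q=0$ and $n^{-1/5}\lesssim h\ll n^{-1/8}$. They assume sub-Gaussian errors and smoothness of $\mathbb E(X\mid X^\top\beta)$.
* Tang and Dette [TD, Theorems 2.7 and 2.8], building on Cheng and Shang [CS], give the joint representation and joint limit law. Their Assumptions 2 and 4 require sub-Gaussian errors, $h\gtrsim n^{-1/(2m+1)}$ and $nh^{3m-1}\to0$. Their eigenfunction expansion uses an index density of class $C^{2m-1}$. Their limit theorem also imposes Sobolev smoothness on the conditional means of the covariates.

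Inference for the link using local smoothers is developed in [LPDT, CJW]. The idea that a small bandwidth can make a degenerate U-statistic contribute to a semiparametric limit law appears in Cattaneo, Crump and Jansson [CCJ], for average derivatives.

The ranges for the joint representation compare as follows.

| | [TD] | This paper (sharp) |
|---|---|---|
| $m=2$ | empty | $n^{-1/3}\ll h\lesssim n^{-1/6}$ |
| $m=3$ | $n^{-1/7}\lesssim h\ll n^{-1/8}$ | $n^{-1/3}\ll h\lesssim n^{-1/10}$ |

One normalisation needs comment. The inner product in [TD] is weighted by the error variance, although (1) is unweighted, and the resulting covariance cannot be correct in general. Doubling $Y$ leaves $\hat\beta$ unchanged but divides its stated covariance by 16. We use the unweighted inner product, which agrees with theirs for unit error variance.

## 2. Results

Throughout, we assume
$$h\log n\to0,\qquad nh^2\to\infty .\tag{2}$$
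Both conditions follow from the assumptions of [TD]. The model assumptions are:

**(A1)** $X$ and $Z$ are bounded. The density $f$ of $U$ vanishes outside a compact interval $I$. On $I$ it is positive and Hölder continuous of order $\alpha\in(1/2,1]$. Also $g_0\in H^m(I)$. We extend $g_0$ to $\mathbb R$ with $g_0^{(m)}=0$ off $I$.

**(A2)** $\mathbb E(\varepsilon\mid X,Z)=0$, $\sigma^2:=\mathbb E(\varepsilon^2\mid X,Z)\ge c>0$, and $\mathbb E(|\varepsilon|^\nu\mid X,Z)\le C$ for some $\nu>6$. The function $\sigma_0^2(u)=\mathbb E(\varepsilon^2\mid U=u)$ is $\alpha$-Hölder on $I$.

**(A3)** For all measurable $g$, all $\beta\in\mathcal B$ and all $\gamma$,
$$\mathbb E\{g(X^\top\beta)+Z^\top\gamma-g_0(U)-Z^\top\gamma_0\}^2\ge c\,(|\beta-\beta_0|^2+|\gamma-\gamma_0|^2).$$

Choose $Q$ so that $[\beta_0,Q]$ is orthogonal, and put
$$W=Q^\top X,\quad D=\binom{g_0'(U)W}{Z},\quad \tilde D=D-\mathbb E(D\mid U),\quad A=\mathbb E\tilde D\tilde D^\top,\quad \Sigma=\mathbb E\,\varepsilon^2\tilde D\tilde D^\top .$$
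Expanding (A3) along smooth paths through the truth gives $A>0$, and hence $\mathbb E\operatorname{Cov}(W\mid U)>0$.

Condition (A3) is a quantitative form of global identifiability. Only the localisation step, Lemma 3, uses more than $A>0$. Within the range of [TD], their Theorem 2.2 supplies that step.

**A sufficient condition for (A3).** Suppose that $X$ has a density, $\mathcal B$ is compact and $A>0$. Suppose also that for $\beta\in\mathcal B\setminus\{\beta_0\}$, no nontrivial linear combination of $g_0(U)$ and $Z$ is a function of $X^\top\beta$. Then (A3) holds. Indeed, for bounded $V$, the density of the measure $\mathbb E[V;X^\top\beta\in\cdot]$ is $L^1$-continuous in $\beta$, so $\mathbb E\operatorname{Cov}(V\mid X^\top\beta)$ is continuous. Apply this to $V=D$ near $\beta_0$, after linearising $g_0$, and to $V=(g_0(U),Z)$ elsewhere.

### The linear term

Equip $\mathcal H=\{g:J(g)<\infty\}$ with
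$$\langle u,v\rangle=\mathbb E\,u(U)v(U)+\lambda J(u,v).$$
Let $\|\cdot\|$ be its norm and $K_x=K(x,\cdot)$ its reproducing kernel. Define $M$ by $\langle Mu,v\rangle=\lambda J(u,v)$.

For $w=(v,\vartheta)\in\mathcal H\times\mathbb R^{p-1+q}$, set
$$\mathcal Lw=v(U)+D^\top\vartheta,\qquad [w_1,w_2]=\mathbb E\,\mathcal Lw_1\mathcal Lw_2+\lambda J(v_1,v_2).$$
Since $\mathbb E(\mathcal Lw)^2\ge\vartheta^\top A\vartheta$, the associated norm satisfies $\|w\|_*\asymp\|v\|+|\vartheta|$.

The estimation error is $\hat w=(\hat v,\hat\vartheta)$, where $\hat v=\hat g-g_0$, $\hat\vartheta=(\hat\theta,\hat\gamma-\gamma_0)$ and $\hat\theta=Q^\top\hat\beta$. Its linear approximation $w^*=(v^*,\vartheta^*)$ is defined by
$$[w^*,w]=P_n[\varepsilon\,\mathcal Lw]-\lambda J(g_0,v)\qquad\text{for all }w=(v,\vartheta).$$
The joint Bahadur representation of [TD] is the statement
$$\|\hat w-w^*\|_*=o_P(n^{-1/2}).\tag{BR}$$

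**Theorem 1.** Assume (2) and (A1)–(A3).

1. If $nh^3\to\infty$, then $\|\hat w-w^*\|_*=o_P(n^{-1/2}+h^{2m-1})$.
2. If (BR) holds in any one model, then $nh^3\to\infty$.
3. Let $X$ be uniform on $[0,1]^2$, $\beta_0=(1,0)^\top$, $\mathcal B=\{|\beta|=1,\beta_1\ge0\}$ and $q=0$, with independent $N(0,1)$ errors. If (BR) holds for every nonconstant $g_0\in H^m[0,1]$, then $nh^{4m-2}=O(1)$.

Thus, under (2), **(BR) holds for all models satisfying (A1)–(A3) if and only if $nh^3\to\infty$ and $nh^{4m-2}=O(1)$.**

For the limit law, define
$$b=Mg_0,\quad a=\mathbb E[DK_U],\quad A_\lambda=\mathbb E[D\{D-a(U)\}^\top],\quad \mu_n=A_\lambda^{-1}\mathbb E[Db(U)].$$
Let $\kappa(y)=\frac1{2\pi}\int e^{i\omega y}(1+\omega^{2m})^{-1}d\omega$ be Silverman's equivalent kernel [Si]. Let $\mathbb E_u$ denote expectation over two independent observations given $U_1=U_2=u$. Set
$$\Gamma=\frac{\|\kappa'\|_2^2}{2}\int_I f(u)^{3/(2m)}\,\mathbb E_u\big[\sigma_1^2\sigma_2^2(W_1-W_2)(W_1-W_2)^\top\big]\,du .$$
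This matrix is positive definite. Write $\bar\Gamma=\operatorname{diag}(\Gamma,0_{q\times q})$.

**Theorem 2.** Assume (2), (A1)–(A3), $nh^{4m-2}=O(1)$ and $nh^3\to c_0\in(0,\infty]$. Let $x\in I$ be a point at which $\tau_x^2=\lim h\,\mathbb E[\varepsilon^2K_x(U)^2]$ exists. Every interior point qualifies, with
$$\tau_x^2=\sigma_0^2(x)f(x)^{1/(2m)-1}\|\kappa\|_2^2 .$$
Then
$$\begin{pmatrix}\sqrt{nh}\,(\hat g-g_0+b+a^\top\mu_n)(x)\\ \sqrt n\,(\hat\vartheta-\mu_n)\end{pmatrix}
\Rightarrow N\left(0,\begin{pmatrix}\tau_x^2&0\\0&A^{-1}(\Sigma+c_0^{-1}\bar\Gamma)A^{-1}\end{pmatrix}\right).$$
If $\sqrt n\mu_n\to0$, then $\mu_n$ may be omitted. If $n\lambda=O(1)$, then both $b$ and $\mu_n$ may be omitted.

Note that $\hat\beta-\beta_0=Q\hat\theta+O(|\hat\theta|^2)$. The range $n^{-1/3}\ll h\lesssim n^{-1/(2m)}$ therefore gives a joint limit centred at the truth, with the usual sandwich covariance. It needs no bias correction and no smoothness of $\mathbb E(D\mid U)$, and it lies entirely outside the ranges of [KP] and [TD].

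Theorem 2 also recovers the centring in [TD]. Let $\rho_j$ be the eigenvalues of $J$ in $L^2(f)$, and let $g_j,R_j$ be the coefficients of $g_0$ and $\mathbb E(D\mid U)$. Then
$$\mathbb E[Db(U)]=\sum_j\frac{\lambda\rho_j}{1+\lambda\rho_j}g_jR_j .$$
They assume $\sum_j\rho_j^\zeta|R_j|^2<\infty$ and $n\lambda^{1+\zeta}\to0$ for some $\zeta\in(1/(2m),1]$. Cauchy–Schwarz then gives $|\mu_n|\lesssim\lambda^{(1+\zeta)/2}=o(n^{-1/2})$.

We do not determine the limit law when $nh^3\to0$. Part 3 of Theorem 1 concerns (BR), and does not exclude marginal normality of $\hat\beta$ for larger $h$.

## 3. Preliminaries

Constants do not depend on $n$. "The design" means $(X_i,Z_i)_{i\le n}$. We write $P$ for expectation over a new observation and $\|\cdot\|_n$ for the empirical $L^2$ norm. Put
$$s=(nh)^{-1/2},\qquad \xi=P_n[\varepsilon K_U].$$

### Local coordinates

Let $\beta(\theta)=\sqrt{1-|\theta|^2}\,\beta_0+Q\theta$ and $\vartheta=(\theta,\gamma-\gamma_0)$. Write $\theta=ht$ with $|t|\le R$, where $R$ is any fixed constant. Define
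$$U^t=X^\top\beta(ht),\qquad W^t=h^{-1}\nabla_tU^t,\qquad D^t=(g_0'(U^t)W^t,Z),$$
$$\Delta=g_0(U^t)-g_0(U)+Z^\top(\gamma-\gamma_0)=\int_0^1\vartheta^\top D^{yt}\,dy .$$
Choose $L$ with $|U^t-U|\le Lh$, and let $I_h$ be the closed $Lh$-neighbourhood of $I$. Let $H_k$ denote $H^k(I_h)$ with norm
$$|u|_k^2=\sum_{j\le k}h^{2j}\int_{I_h}(u^{(j)})^2.$$
For $j=0,1$, let $K_x^j\in\mathcal H$ represent $u\mapsto u^{(j)}(x)$. Rescaled Sobolev inequalities on intervals of length comparable to $h$ give
$$|u|_m\lesssim\|u\|,\qquad \sup_{I_h}|u|\lesssim h^{-1/2}|u|_1,\qquad \|K^j_x\|\asymp h^{-j-1/2}\quad(x\in I_h).\tag{3}$$
The lower bound follows by testing on a bump of width $h$.

Define $E_tu=(u(U_i^t))_{i\le n}$, with values in $(\mathbb R^n,\|\cdot\|_n)$. Taking adjoints in $\mathcal H$, set
$$T_t=E_t^*E_t+M,\qquad S_t=E_tT_t^{-1}E_t^*,\qquad \xi_t=E_t^*\varepsilon,\qquad z_t=T_t^{-1}\xi_t .$$
Thus $S_t$ is the smoother matrix, $0\le S_t\le1$, and $z_t$ is the spline fitted to pure noise. For fixed $\vartheta$, the minimiser of (1) is $g_0+v$, where
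$$v=z_t-\tilde b,\qquad \tilde b=T_t^{-1}(b+E_t^*\Delta).\tag{4}$$
Below, $C^r$ denotes the Hölder norm in the variable $t$ on $\{|t|\le R\}$.

**Lemma 1.** With probability tending to one, the following hold.

(a) The map $t\mapsto E_t$ is bounded in $C^{1/2}$ as an operator on $H_1$, and in $C^{3/2}$ as an operator on $H_2$.

(b) The operators $T_t$ and $T_t^{-1}$ on $\mathcal H$ are bounded in $C^{3/2}$.

Moreover, $\mathbb Eu(U^t)^2\lesssim|u|_1^2$. For deterministic $g\in\mathcal H$, uniformly in $|t|\le R$,
$$\|(E_t-E_0)g'\|_n=O_P\big(|\theta|\,\|g''\|_{L^2(I_h)}\big),\quad \|D^t-D\|_n=O_P(|\theta|),\quad \|\Delta-D^\top\vartheta\|_n=O_P(|\theta|^2).\tag{5}$$

*Proof.* By Chernoff's bound, with probability tending to one, every interval of length $h$ contains at most $Cnh$ of the $U_i$, and every such interval inside $I$ contains at least $cnh$. We work on this event from now on.

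On an interval $B$ of length comparable to $h$,
$$\sup_Bu^2\lesssim h^{-1}\int_B(u^2+h^2u'^2),\qquad |u(y)-u(y')|^2\le|y-y'|\int_Bu'^2 .$$
Summing over intervals gives the $H_1$ claim and its population version. The identity $\nabla_tE_tu=W^tE_t(hu')$ gives the $H_2$ claim.

For (b) it remains to bound $T_t$ below. Cover $I$, with bounded overlap, by intervals $B\subset I$ of length $m(2L+2)h$. In each, choose $m$ subintervals of length $h$ separated by gaps of length $(2L+1)h$. Pick one $U_i$ from each subinterval. The corresponding $U_i^t$ are $h$-separated, so Taylor's formula and Lagrange interpolation give
$$\int_Bu^2\lesssim h\sum_{i\text{ picked}}u(U_i^t)^2+h^{2m}\int_{B+[-Lh,Lh]}(u^{(m)})^2 .$$
Averaging over all picks and summing over $B$ gives $\|u\|^2\lesssim\langle u,T_tu\rangle$.

Finally, $|g'(U^t)-g'(U)|$ is at most $C|\theta|$ times the Hardy–Littlewood maximal function of $g''1_{I_h}$ at $U$. The $L^2$ maximal inequality gives the first bound in (5), and the other two follow from it. ∎

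### Elementary estimates

For an operator $\Lambda$ determined by the design and a fixed $t$,
$$\mathbb E(\|\Lambda\xi_t\|^2\mid\text{design})\lesssim n^{-1}\operatorname{tr}(\Lambda E_t^*E_t\Lambda^*)\lesssim n^{-1}\|\Lambda\|_{\rm HS}^2 .\tag{6}$$
Since $T_0-1=(P_n-P)K_U\otimes K_U$, second moments together with (3) and (6) give
$$\begin{gathered}\|T_0-1\|_{\rm HS}=O_P(n^{-1/2}h^{-1}),\qquad \|(T_0-1)\xi\|+\|z_0-\xi\|=O_P(s^2),\\ \|(T_0-1)b\|=O_P(s\|b\|),\qquad \|\xi\|+\|P_n[DK_U]-a\|=O_P(s).\end{gathered}\tag{7}$$

Suppose that $\chi=\chi_n(X,Z)\in\mathcal H$ satisfies $\|\chi\|^2\lesssim h^{-1}$ and $\mathbb E\langle\chi,u\rangle^2\lesssim\|u\|^2$. Then
$$\|P_n[\varepsilon\chi]\|^2=n^{-1}\mathbb E[\sigma^2\|\chi\|^2]+o_P(s^2),\tag{8}$$
because the diagonal and off-diagonal sums have variances $O(n^{-3}h^{-2})$ and $O(n^{-2}h^{-1})$.

For $\psi\in C_c^\infty(I^\circ)$, integration by parts gives
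$$|\langle b,u\rangle|\le\big(h^m\|g_0^{(m)}-\psi\|_2+C_\psi h^{2m}\big)\|u\|.$$
Such $\psi$ are dense in $L^2(I)$, so
$$\|b\|=o(h^m).\tag{9}$$

The map $\mathcal K\phi=\mathbb E[\phi(U)K_U]$ is a contraction from $L^2(f)$ to $\mathcal H$. For $\phi\in\mathcal H$ we have $\mathcal K\phi=\phi-M\phi$ and $\|M\phi\|^2\le\lambda J(\phi)$. By density and (3), every fixed $\phi\in L^2(f)$ satisfies
$$\mathcal K\phi\to\phi\ \text{ in }L^2(f),\qquad h^{1/2}\sup_I|\mathcal K\phi|\to0 .\tag{10}$$
In particular, $a(U)\to\mathbb E(D\mid U)$ in $L^2$ and $A_\lambda\to A$. Solving the equations that define $w^*$ now gives
$$\begin{aligned}v^*&=\xi-b-a^\top\vartheta^*,\\ \vartheta^*&=\mu_n+A_\lambda^{-1}P_n[\varepsilon\{D-a(U)\}]=\mu_n+A^{-1}P_n[\varepsilon\tilde D]+o_P(n^{-1/2}),\end{aligned}\tag{11}$$
with $|\mu_n|\lesssim\|b\|$.

**Lemma 2.** Consider at most $n^C$ linear maps $\Lambda$ from Euclidean $\mathbb R^n$ into Hilbert spaces, all determined by the design. Let $\Lambda_i$ be the columns of $\Lambda$. With probability tending to one, all these maps satisfy
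$$\|\Lambda\varepsilon\|\lesssim\|\Lambda\|_{\rm HS}+\|\Lambda\|_{\rm op}\sqrt{\log n}+n^{1/\nu}\log n\,\max_i\|\Lambda_i\| .$$

*Proof.* With probability tending to one, truncation at $n^{1/\nu}$ changes no $\varepsilon_i$. Conditionally recentring the truncated errors moves the vector by $O(n^{1/\nu-1/2})$.

We use Talagrand's inequality [Ma] in the following form. If $\zeta_i$ are independent centred Hilbert-valued variables with $\|\zeta_i\|\le B$, and $V=\sup_{\|u\|\le1}\sum_i\mathbb E\langle\zeta_i,u\rangle^2$, then
$$\Big\|\sum\zeta_i\Big\|\le2\,\mathbb E\Big\|\sum\zeta_i\Big\|+C\sqrt{Vy}+CBy$$
with probability at least $1-e^{-y}$. Apply this conditionally on the design, with $y$ a large multiple of $\log n$, and take a union bound. ∎

## 4. Localisation

Under undersmoothing, $J(\hat g)$ need not stay bounded, so the usual compactness proof of consistency is unavailable.

**Lemma 3.** Suppose $\liminf nh^3>0$, and put $\rho=s+n^{1/\nu-1/2}\log n$. With probability tending to one, a minimiser of (1) exists and every minimiser satisfies
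$$|\hat\beta-\beta_0|+|\hat\gamma-\gamma_0|\lesssim\rho+h^m=s+o(h).$$

*Proof.* For a candidate $(g,\beta,\gamma)$, let $e=g(X^\top\beta)+Z^\top(\gamma-\gamma_0)-g_0(U)$.

*Step 1: prediction error.* Let $h_k=2^{-k}h$ for $0\le k\le k_*$, where $k_*$ is the first index with $nh_k\le1$. Order the observations by $X_i^\top\beta$, breaking ties by label. Cut this list at the grid $h_k\mathbb Z$, and also after every $\lceil nh_k\rceil$-th observation.

Let $V_k\subset\mathbb R^n$ consist of the vectors that agree on each block with a polynomial in $X_i$ of degree less than $m$. Then $\dim V_k\lesssim2^k/h$. The blocks are determined by the signs of $O(n^2)$ affine functions of $\beta$. Hence only $n^{O(1)}$ such spaces occur as $\beta$ varies. Let $V_{-1}$ be spanned by $(g_0(U_i))_i$ and the columns of $Z$. By Lemma 2, the projection of $\varepsilon$ on $V_{k-1}+V_k$ has empirical norm $\lesssim2^{k/2}\rho$, simultaneously for all $k$ and $\beta$.

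Each block spans an interval of length at most $h_k$ and contains $O(nh_k)$ observations. Blockwise Taylor expansion therefore gives $\pi_k\in V_k$ with
$$\|g(X^\top\beta)-\pi_k\|_n\lesssim2^{-km}\sqrt{\lambda J(g)}.$$
At level $k_*$ the blocks are singletons and the error is zero. Telescoping gives
$$|P_n[\varepsilon e]|\lesssim\rho\big(\|e\|_n+\sqrt{\lambda J(g)}\big).$$
A candidate whose criterion value is at most that of the truth satisfies $\|e\|_n^2+\lambda J(g)\le2P_n[\varepsilon e]+\lambda J(g_0)$. Hence
$$\|e\|_n+\sqrt{\lambda J(g)}\lesssim\rho+h^m.\tag{12}$$

*Step 2: parameter error.* Let $d^2=|\beta-\beta_0|^2+|\gamma-\gamma_0|^2>0$. Write $e=d\Phi+(g-g_0)(X^\top\beta)$, where
$$\Phi=d^{-1}\{g_0(X^\top\beta)-g_0(U)+Z^\top(\gamma-\gamma_0)\}.$$
Because $g_0\in C^1$, the functions $\Phi$ are equicontinuous and bounded by a constant $C_1$. They thus form a totally bounded set in the supremum norm.

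Let $\pi$ range over piecewise polynomials of degree less than $m$ on the grid $n^{-1/2}\mathbb Z$. As $\beta$ varies, $k$ points can be assigned to grid cells in at most $(Ck\sqrt n)^p$ ways. Given the assignment, $\pi(X^\top\beta)$ lies in a fixed space of dimension $O(\sqrt n)$, which allows at most $(Ck)^{C\sqrt n}$ subgraph patterns. So the class of these functions has VC-subgraph dimension $O(\sqrt n\log n)=o(n)$.

Let $\bar\pi$ be $\pi$ truncated to $[-C_1,C_1]$. For a bounded class of VC dimension $V$, the expected uniform deviation is $O(\sqrt{V/n})$, also after a Lipschitz transformation [VW, Theorems 2.6.7 and 2.14.1]. Using finite nets for $\Phi$, we obtain
$$\sup|(P_n-P)\{\Phi+\bar\pi(X^\top\beta)\}^2|\to_P0.$$
The population value is at least $c$ by (A3), and truncation only decreases $|\Phi+\pi|$. Thus $\inf\|\Phi+\pi(X^\top\beta)\|_n^2\ge c/2$ with probability tending to one.

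On the bounded range of indices, $g-g_0$ is uniformly approximated by such a piecewise polynomial, with squared error $\lesssim n^{-(2m-1)/2}J(g-g_0)$. This is $\lesssim\lambda J(g-g_0)$, since $h\gtrsim n^{-1/3}$ and $m\ge2$. Therefore
$$d\lesssim\|e\|_n+\sqrt{\lambda J(g-g_0)}\lesssim\rho+h^m$$
by (12). Since $\nu>6$, the right side is $s+o(h)$. By Lemma 1, the criterion minimised over $g$ is continuous on this compact region, so a minimiser exists. ∎

## 5. The spline fitted to noise

The only condition on $h$ in this section is (2). Define
$$G(t)=\langle\varepsilon,S_t\varepsilon\rangle_n=\langle\xi_t,z_t\rangle,\qquad N(t)=P_n[\{\varepsilon-z_t(U^t)\}z_t'(U^t)W^t].$$
Differentiation gives $\nabla G=2hN$. We will show that $N(0)$ has order $n^{-1}h^{-3/2}$. Comparing this with $n^{-1/2}$ produces the threshold $nh^3$.

**Lemma 4.**

(a) Let $\phi_t=\phi(X,ht)$ with $\phi$ smooth. The functionals $\ell_t^\phi(u)=P_n[\varepsilon\phi_tu(U^t)]$ have norm $O_P(s)$ in $C^{1/4}(H_1^*)$ and in $C^{5/4}(H_2^*)$.

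(b) $\sup_t|P_n[\varepsilon(D^t-D)]|=o_P(n^{-1/2})$.

(c) $\|z\|_{C^{5/4}(\mathcal H)}=O_P(s)$ and $\|G\|_{C^{9/4}}=O_P(s^2)$.

*Proof.* (a) By (3) and Lemma 1, the map $\varepsilon\mapsto\ell_t^\phi\in H_1^*$ has columns of norm $O(n^{-1}h^{-1/2})$, Hilbert–Schmidt norm $O(s)$ and operator norm $O(n^{-1/2})$. For an increment in $t$, each bound gains a factor $|t-t'|^{1/2}$. On a net of mesh $n^{-2}$, Lemma 2 and (2) therefore give
$$\|\ell_t^\phi\|\lesssim s,\qquad \|\ell_t^\phi-\ell_{t'}^\phi\|\lesssim s|t-t'|^{1/2}.$$
For $|t-t'|\le n^{-2}$, Cauchy–Schwarz bounds the increment by $C\|\varepsilon\|_nn^{-1/2}|t-t'|^{1/4}$. This proves the first claim. The second follows from $\nabla\ell_t^\phi(u)=\ell_t^{\nabla\phi}(u)+\ell_t^{\phi W}(hu')$.

(b) Since $g_0'$ is $1/2$-Hölder, $|D^t-D^{t'}|\lesssim(h|t-t'|)^{1/2}$. The same net argument gives the bound $O_P(\sqrt{h\log n/n}+n^{-1})$.

(c) The claim for $z$ follows from (a) and Lemma 1(b). We next show that $\|z\|_{C^{1/4}(H_3)}=O_P(s)$. For $m\ge3$ this follows from (3). For $m=2$, use the normal equation
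$$h^4\int z_t''u''=\ell_t^1(u)-\langle E_tz_t,E_tu\rangle_n .$$
Its right side has norm $O_P(s)$ in $C^{1/4}(H_1^*)$. If $|h^4\int z''u''|\le\eta|u|_1$ for all test functions $u$, then $\psi=h^2z''\in L^2(\mathbb R)$ satisfies
$$\int\frac{(h\omega)^4}{1+(h\omega)^2}|\hat\psi(\omega)|^2\,d\omega\lesssim\eta^2 .$$
Hence $\|h\psi'\|_2\lesssim\eta+\|z\|$. Apply this to $z_t$ and to its increments.

Thus $y_t=hz_t'$ has norm $O_P(s)$ in both $C^{1/4}(H_2)$ and $C^{5/4}(H_1)$. Let $\Lambda_t$ be a family of operators that is $C^{1/4}$ on $H_1$ and $C^{5/4}$ on $H_2$. The identity
$$\Lambda_{t'}y_{t'}-\Lambda_ty_t=(\Lambda_{t'}-\Lambda_t)y_t+\Lambda_{t'}(y_{t'}-y_t)$$
shows that $\Lambda_ty_t$ has derivative $(\nabla\Lambda_t)y_t+\Lambda_t\nabla y_t$. So it lies in $C^{5/4}$, with norm bounded by a constant times the product of the norms. Apply this to both terms of
$$\tfrac12\nabla G(t)=\ell_t^W(y_t)-\langle E_tz_t,W^tE_ty_t\rangle_n .\qquad∎$$

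### Kernel approximation

Define
$$k_x(y)=f(x)^{1/(2m)-1}\kappa\big(f(x)^{1/(2m)}y\big),\qquad \bar K_x^j(y)=(-1)^jh^{-j-1}k_x^{(j)}\big((y-x)/h\big).$$
For $x\notin I$, use the value of $f$ at the nearest endpoint. The function $k_x$ is even and solves $f(x)k_x+(-1)^mk_x^{(2m)}=\delta_0$. Its derivatives through order $2m-1$ are bounded and decay exponentially.

**Lemma 5.** Let $e_h(x)=h^\alpha+e^{-c\operatorname{dist}(x,I^c)/h}$. For $x\in I_h$ and $j=0,1$,
$$\|K_x^j-\bar K_x^j\|\lesssim h^{-j-1/2}e_h(x).$$
Also $\mathbb Ee_h(U^t)\lesssim h^\alpha$.

*Proof.* For $x\notin I$ the bound follows from (3). For $x\in I$, integration by parts gives
$$\langle\bar K_x^j-K_x^j,u\rangle=\int_{\mathbb R}\{f(y)-f(x)\}\bar K_x^j(y)u(y)\,dy.$$
On $I$, use Hölder continuity and Cauchy–Schwarz. Off $I$, use exponential decay and the Taylor bound
$$|u(y)|\lesssim h^{-1/2}\{1+\operatorname{dist}(y,I)/h\}^m\|u\|.$$
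The last claim holds because $f$ is bounded and $|U^t-U|\le Lh$. ∎

Lemma 5 gives the formula for $\tau_x^2$ in Theorem 2.

We also need a two-point limit. Let $V$ be a bounded vector function of $(X,Z)$, and let $F$ be continuous with $|F(y,v_1,v_2)|\le Ce^{-c|y|}$. Then
$$h^{-1}\mathbb EF\Big(\frac{U_2-U_1}h,V_1,V_2\Big)\to\int_If(u)^2\int_{\mathbb R}\mathbb E_uF(y,V_1,V_2)\,dy\,du.\tag{13}$$
To see this, realise $V$ in law as a measurable function of $U$ and an independent uniform variable. Substitute $U_1=u$ and $U_2=u+hy$. Translation is continuous in measure, so dominated convergence gives (13). No smoothness of the conditional law is needed.

**Lemma 6.** For $x$ as in Theorem 2,
$$\big(\sqrt{nh}\,\xi(x),\ \sqrt n\,P_n[\varepsilon\tilde D],\ nh^{3/2}N(0)\big)\Rightarrow N\big(0,\operatorname{diag}(\tau_x^2,\Sigma,\Gamma)\big).$$

*Proof.* In $N(0)$, replace $z_0$ by $\xi$, and then replace $P_n[W\xi\xi'(U)]$ by $P[W\xi\xi'(U)]$. Each step costs $O_P(s^3/h)=o_P(n^{-1}h^{-3/2})$. For the first step use (7) and Lemma 4(a). For the second, apply (6) to $(P_n-P)[WK_U\otimes hK_U^1]$, whose Hilbert–Schmidt norm is $O_P(n^{-1/2}h^{-1})$.

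With $\psi(u)=f(u)\mathbb E(W\mid U=u)$, what remains is
$$n^{-2}\sum_{i,j}\varepsilon_i\varepsilon_j\{W_iK^1_{U_i}(U_j)-\Psi_\psi(U_i,U_j)\},\qquad \Psi_\psi(y,y')=\int_I\psi(u)K_u(y)K_u^1(y')\,du.$$

*Diagonal terms.* The kernel is $O(h^{-2})$, so these terms fluctuate by $O_P(n^{-3/2}h^{-2})$. Since $k_u'(0)=0$ and $\int k_uk_u'=0$, Lemma 5 and the Hölder continuity of $\sigma_0^2f$ give
$$|K_u^1(u)|+\Big|\int_I\sigma_0^2f\,K_uK_u^1\Big|\lesssim h^{-2}e_h(u).$$
Their mean is therefore $O(n^{-1}h^{\alpha-2})$. Both contributions are $o_P(n^{-1}h^{-3/2})$, because $\alpha>1/2$.

*Off-diagonal terms.* Different unordered pairs are uncorrelated. We may therefore discard any part of the symmetrised kernel with $L^2$ norm $o(h^{-3/2})$.

Boundedness of $\mathcal K$ and (3) give $\|\Psi_\psi\|_{L^2(I^2)}\lesssim h^{-3/2}\|\psi\|_2$. For $\psi\in C_c^\infty(I^\circ)$,
$$\Psi_\psi(y,y')+\Psi_\psi(y',y)=-\int\psi'(u)K_u(y)K_u(y')\,du,$$
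which has norm $O(h^{-1/2})$. By density, the symmetrised $\Psi_\psi$ can be discarded for every $\psi\in L^2(I)$. Lemma 5 then yields
$$nh^{3/2}N(0)=\frac1{n\sqrt h}\sum_{j<i}\varepsilon_i\varepsilon_j(W_i-W_j)\,k'_{U_i}\Big(\frac{U_i-U_j}h\Big)+o_P(1).$$
By (13), the covariance of the leading term tends to $\Gamma$.

*Joint normality.* We use the martingale method, as in Hall [Ha]. Up to $o_P(1)$, a linear combination of the three statistics has the form
$$\sum_i\varepsilon_i\Big(l_i+\sum_{j<i}B_{ij}\varepsilon_j\Big),$$
with coefficients determined by the design. Here $\max|l_i|\lesssim s$. The absolute row and column sums of $B$ are $O(h^{1/2})$, so $\|B\|_{\rm op}\to0$.

By Chebyshev's inequality, $\sum\sigma_i^2l_i^2$ and $\sum\sigma_i^2\sigma_j^2B_{ij}^2$ are within $o_P(1)$ of their means, since their variances are $O(1/(nh))$. The sum of these means tends to the asserted variance. In particular, the covariance of the two linear statistics, $h^{1/2}\mathbb E[\sigma^2\tilde DK_x(U)]$, tends to zero by (10).

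Given the design, the sum is a martingale. Its predictable variation has variance $\lesssim\|B\|_{\rm op}^2(|l|^2+\|B\|_{\rm HS}^2)\to_P0$. The fourth moments of its increments sum to $\lesssim\sum_i(l_i^2+\sum_jB_{ij}^2)^2\to_P0$. The martingale central limit theorem finishes the proof. ∎

### Vanishing curvature

The Arzelà–Ascoli theorem gives the following principle.

**(I)** If finite-dimensional random functions are $O_P(1)$ in $C^{k+1/4}$ and tend to zero in probability at each fixed $t$, then they tend to zero in probability in $C^k$.

**Lemma 7.** $\sup_t|\nabla^2G(t)|=o_P(s^2)$ and $\sup_t\|(1-S_t)D-\tilde D\|_n\to_P0$.

*Proof.* Fix $t,t'$. We first show that
$$h\,\mathbb EK(U_1^t,U_2^{t'})^2\to\|\kappa\|_2^2\int_If^{1/(2m)},\qquad \mathbb E[\tilde D_1^\top\tilde D_2K(U_1^t,U_2^t)]\to0.\tag{14}$$
By Lemmas 1 and 5, replacing $K$ by $\bar K^0$ makes an error with $L^1$ norm $O(h^{\alpha-1/2})$ and $L^2$ norm $o(h^{-1/2})$. With $y=(U_2-U_1)/h$,
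$$h\bar K^0_{U_1^t}(U_2^{t'})=k_{U_1}(y+W_2^\top t'-W_1^\top t)+O(h^\alpha e^{-c|y|}).$$
Now apply (13). Integration over $y$ removes the shift, and $\mathbb E(\tilde D\mid U)=0$. This proves (14).

Since $T_t-1=P_n[K_{U^t}\otimes K_{U^t}]-P[K_U\otimes K_U]$, we obtain
$$\mathbb E\|T_t-1\|_{\rm HS}^2=O(n^{-1}h^{-2})+\mathbb E\big[K(U_1^t,U_2^t)^2-2K(U_1^t,U_2)^2+K(U_1,U_2)^2\big]=o(h^{-1}).$$
By (6), (8) and Lemma 5,
$$G(t)=\|\xi_t\|^2-\langle z_t,(T_t-1)\xi_t\rangle=s^2\,\mathbb E[\sigma^2k_U(0)]+o_P(s^2).$$
The leading term does not depend on $t$. Lemma 4(c) and (I), applied to $s^{-2}\{G(t)-G(0)\}$, prove the first claim.

For the second claim it suffices to fix $t$, because $S_t$ is uniformly Lipschitz. By (14), $\mathbb E\|E_t^*\tilde D\|^2\to0$, so $\|S_t\tilde D\|_n\to_P0$. For $\phi\in C_c^\infty(\mathbb R)$, the minimising property of the spline gives $\|(1-S_t)E_t\phi\|_n^2\le\lambda J(\phi)$. Also $\|(E_t-E_0)\phi\|_n\to0$. Approximating $\mathbb E(D\mid U)$ in $L^2$ by such functions gives $\|(1-S_t)\mathbb E(D\mid U)\|_n\to_P0$. ∎

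## 6. Proof of Theorem 1

### Part 1

Put $r=s+\|b\|$, $\delta=|\hat\vartheta|$ and $t=\hat\theta/h$. Then $r=o(h)$, and Lemma 3 gives $\delta=o_P(h)$. Call a quantity *negligible* if it is
$$o_P(n^{-1/2})+O_P\big(\delta(r+\delta)/h\big).$$
By (2) and (9), both $sr$ and $s\|b\|/h$ are $o(n^{-1/2})$.

In the decomposition $\hat v=z_t-\tilde b$, Lemmas 1 and 4 and (7) give
$$\|z_t-\xi\|=O_P(\delta+s^2),\qquad \|\tilde b-b\|=O_P(\delta+s\|b\|).\tag{15}$$
Hence $\|\hat v\|=O_P(r+\delta)$, and by (7) the quantity $\|(T_0-1)\hat v\|$ is negligible.

Let $w=(u,\eta)$ with $\|w\|_*\le1$, and let $\eta_1$ be the first $p-1$ coordinates of $\eta$. Put
$$\hat e=\Delta+\hat v(U^t),\qquad \mathcal L_tw=u(U^t)+\eta^\top D^t,\qquad \hat N=P_n[(\varepsilon-\hat e)\hat v'(U^t)W^t].$$
The first-order conditions for (1) read
$$P_n[(\varepsilon-\hat e)\mathcal L_tw]+\eta_1^\top\hat N=\lambda J(\hat g,u).$$
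Combining them with the definition of $w^*$ gives
$$[\hat w-w^*,w]=P_n[\varepsilon(\mathcal L_tw-\mathcal Lw)]-P_n[\hat e\,\mathcal L_tw-\mathcal L\hat w\,\mathcal Lw]-(P_n-P)[\mathcal L\hat w\,\mathcal Lw]+\eta_1^\top\hat N .$$
The first three terms are negligible, uniformly in $w$:

* The first is $O_P(s|t|)+o_P(n^{-1/2})$, by Lemma 4(a,b).
* The second is $O_P(|t|(r+\delta))$, by Lemma 1.
* The third is $O_P(\|(T_0-1)\hat v\|+s(r+\delta))$, by (7).

Now substitute $\hat v=z_t-\tilde b$ in $\hat N$. The terms pairing $\varepsilon$ or $z_t$ with $\tilde b$ or $\Delta$ are $O_P(s(\delta+\|b\|)/h)$, by Lemmas 1 and 4. Thus, up to negligible terms,
$$\hat N=N(t)-P_n[\{\tilde b(U^t)-\Delta\}\tilde b'(U^t)W^t].$$
Lemmas 4(c) and 6 give $N(t)=O_P(n^{-1}h^{-3/2}+\delta s^2/h^2)$. This is negligible because $nh^3\to\infty$.

In the remaining term we make three replacements, each at negligible cost.

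* Replacing $(\tilde b,\Delta)$ by $(b,0)$ costs $O_P((\delta+s\|b\|)(\delta+\|b\|)/h)$, by (15).
* Replacing $t$ by $0$ costs $O_P(|t|\|b\|^2/h)$, by Lemma 1 and (5).
* Replacing $P_n$ by $P$ costs $O_P(n^{-1/2}h^{-3/2}\|b\|^2)$, by (3).

We have proved that, uniformly in $\|w\|_*\le1$,
$$[\hat w-w^*,w]=-\eta_1^\top\mathbb E[Wb(U)b'(U)]+o_P(n^{-1/2})+O_P\big(\delta(r+\delta)/h\big).\tag{16}$$
The first term is $O(\|b\|^2/h)$ and the last is $o_P(\delta)$. By (11), it follows that $\delta=O_P(n^{-1/2}+\|b\|)$. Substituting this back into (16) gives
$$\|\hat w-w^*\|_*=o_P(n^{-1/2})+O_P(\|b\|^2/h),$$
and (9) finishes the proof. ∎

### Part 2

We first record an expansion that is also used in Section 7. Suppose $nh^3=O(1)$, $\hat\beta\to_P\beta_0$ and $\hat\vartheta=O_P(n^{-1/2})$. By (2), $\hat t=\hat\theta/h\to_P0$ and $s^2+\|b\|=o(n^{-1/2})$. So (4), Lemma 1 and (7) give, in $\mathcal H$,
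$$\hat v=\xi-a^\top\hat\vartheta+(z_{\hat t}-z_0)+o_P(n^{-1/2}).\tag{17}$$

Now suppose that (BR) holds and that $nh^3=O(1)$ along a subsequence. By (11), $\sqrt n\hat\vartheta$ has a nondegenerate normal limit along it. Moreover $\hat\beta\to_P\beta_0$, because $\hat\theta\to_P0$ and (A3) keeps $\mathcal B$ away from $-\beta_0$. Comparing (17) with (BR) and (11) yields
$$\|z_{\hat t}-z_0\|=o_P(n^{-1/2}).\tag{18}$$

Let a dot denote the derivative at $t=0$ in a unit direction $e$, and put $W_e=e^\top W$. Then $T_0\dot z=\dot\xi-\dot Tz_0$, where
$$\dot\xi=hP_n[\varepsilon W_eK_U^1],\qquad \langle\dot Tu,v\rangle=hP_n[W_e(uv)'(U)].$$
The operator $\mathbb E\dot T$ is bounded, and $\|\dot T-\mathbb E\dot T\|_{\rm HS}=O_P(n^{-1/2}h^{-1})$. Therefore
$$\dot z=P_n[\varepsilon\chi]+o_P(s),\qquad \chi=hW_eK_U^1-(\mathbb E\dot T)K_U .$$
This $\chi$ satisfies the hypotheses of (8). Its second term depends only on $U$, so by (3),
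$$\mathbb E[\sigma^2\|\chi\|^2]\gtrsim\mathbb E\big[\operatorname{Var}(W_e\mid U)\,\|hK_U^1\|^2\big]\gtrsim h^{-1}.$$
Hence $\|\dot z\|\ge cs$ with probability tending to one. This holds uniformly in $e$, because $\|\dot z\|^2$ is a quadratic form in fixed dimension.

By Lemma 4(c), with probability tending to one,
$$\|z_{\hat t}-z_0\|\gtrsim s|\hat t|=\frac{|\hat\theta|}{\sqrt{nh^3}}\gtrsim|\hat\theta|.$$
With (18) this gives $\sqrt n\hat\theta\to_P0$, a contradiction. ∎

### Part 3

These models satisfy (A3) by the sufficient condition in Section 2. Indeed, a continuous function of $x_1$ that is constant on a family of parallel nonvertical chords covering the square is constant. Part 2 gives $nh^3\to\infty$, so (16) applies.

Define a continuous quadratic form on $H^m[0,1]$ by
$$\mathcal Q_n(g_0)=\int_0^1bb'=\tfrac12\{b(1)^2-b(0)^2\},\qquad b=Mg_0.$$
The function $g_0-b$ minimises $\int_0^1(g-g_0)^2+\lambda J(g)$, and $J$ is translation invariant. Differentiating along translates of the minimiser gives $\int_0^1b\,(g_0-b)'=0$. Take $W=X_2$, which is independent of $U$. Then
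$$\mathbb E[Db(U)]=\mathbb E[Wb(U)b'(U)]=\tfrac12\mathcal Q_n(g_0).$$
By (11) and (BR), $\delta=O_P(n^{-1/2}+|\mathcal Q_n(g_0)|)$. Equation (16) then gives $\mathcal Q_n(g_0)=o_P(n^{-1/2}+|\mathcal Q_n(g_0)|)$. Thus $\sqrt n\,\mathcal Q_n(g_0)\to0$ for every nonconstant $g_0$, and this is trivial for constants.

By polarisation and two applications of the uniform boundedness principle,
$$\sqrt n\,|\mathcal Q_n(g)|\le C\|g\|_{H^m[0,1]}^2\qquad\text{for all }g\text{ and }n.\tag{19}$$
Take $g(u)=\phi(u/(\eta h))$ on $[0,1]$, where $\phi$ is a smooth bump with $\phi(0)=1$ and $\eta>0$ is a small constant. Since $|K|\lesssim h^{-1}$ on $I^2$, we have $\sup_I|\mathcal Kg|\lesssim\eta$. As $Mg=g-\mathcal Kg$, this gives $|\mathcal Q_n(g)|\ge1/4$ for small fixed $\eta$. On the other hand, $\|g\|_{H^m}^2\lesssim h^{1-2m}$. So (19) yields $\sqrt n\,h^{2m-1}=O(1)$. ∎

## 7. Proof of Theorem 2

**The case $c_0=\infty$.** Theorem 1 gives (BR). By (3), the link component of the remainder is $o_P(s)$ uniformly on $I$. By (10), $a(x)^\top(\vartheta^*-\mu_n)=o_P(s)$. The limit now follows from (11) and Lemma 6.

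**The case $c_0<\infty$: the parameters.** Here $s\asymp h$ and $\|b\|+|\mu_n|=o(n^{-1/2})$. By Lemma 3, for some fixed $R$ we have $|\hat\vartheta|\le Rh$ with probability tending to one. All remainders below are uniform on this ball.

The criterion (1), minimised over $g$, equals
$$\mathcal C(\vartheta)=\|\varepsilon-\Delta\|_n^2+\lambda J(g_0)-\langle y,T_t^{-1}y\rangle,\qquad y=E_t^*(\varepsilon-\Delta)-b.$$
By Lemmas 1 and 4, the terms containing $b$ change by $O_P(\|b\||\vartheta|)$ between $0$ and $\vartheta$. Hence
$$\mathcal C(\vartheta)-\mathcal C(0)=-\{G(t)-G(0)\}-2\langle\varepsilon,(1-S_t)\Delta\rangle_n+\langle\Delta,(1-S_t)\Delta\rangle_n+o_P(n^{-1/2}|\vartheta|).$$
By Lemma 7 and (5),
$$G(t)-G(0)=2\theta^\top N(0)+o_P(|\theta|^2),\qquad \langle\Delta,(1-S_t)\Delta\rangle_n=\vartheta^\top A\vartheta+o_P(|\vartheta|^2).$$
By Lemma 4(b,c) and (5),
$$\langle\varepsilon,(1-S_t)(\Delta-D^\top\vartheta)\rangle_n=o_P(n^{-1/2}|\vartheta|)+O_P(s|\theta|^2).$$

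The function $t\mapsto\langle\varepsilon,S_tD\rangle_n=\langle E_tz_t,D\rangle_n$ is $O_P(s)$ in $C^{5/4}$. At each fixed $t$, its conditional variance shows that it is $O_P(n^{-1/2})=o_P(s)$. By (I), it changes by $o_P(s|t|)=o_P(|\theta|)$ between $0$ and $t$. Finally, Lemma 7 and a conditional variance bound give
$$\langle\varepsilon,(1-S_0)D\rangle_n=P_n[\varepsilon\tilde D]+o_P(n^{-1/2}).$$

Collecting terms, with $\Xi_n=P_n[\varepsilon\tilde D]+(N(0),0_q)$,
$$\mathcal C(\vartheta)-\mathcal C(0)=\vartheta^\top A\vartheta-2\vartheta^\top\Xi_n+o_P(|\vartheta|^2+n^{-1}).$$
Lemma 6 gives $\Xi_n=O_P(n^{-1/2})$. The inequality $\mathcal C(\hat\vartheta)\le\mathcal C(0)$ then gives $\hat\vartheta=O_P(n^{-1/2})$. Next, $\mathcal C(\hat\vartheta)\le\mathcal C(A^{-1}\Xi_n)$ gives
$$\hat\vartheta=A^{-1}\Xi_n+o_P(n^{-1/2}).\tag{20}$$

**The case $c_0<\infty$: the link.** Expansion (17) now applies, with $\hat t=O_P(h^{1/2})$. The term $z_{\hat t}-z_0$ has norm of order $n^{-1/2}$, so (3) alone does not make it $o_P(s)$ at $x$. We use (I) once more.

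The function $t\mapsto\sqrt n\,h\,z_t(x)$ is $O_P(1)$ in $C^{5/4}$, by (3) and Lemma 4(c). For fixed $t$, the variable $z_t(x)=\langle\varepsilon,E_tT_t^{-1}K_x\rangle_n$ has conditional variance $O(s^2)$, so this function tends to zero pointwise. By (I),
$$z_{\hat t}(x)-z_0(x)=o_P(n^{-1/2}h^{-1}|\hat t|)=o_P(s).$$
Together with (3), (10) and (17), this gives $\hat v(x)=\xi(x)+o_P(s)$. The joint limit follows from (20) and Lemma 6, since
$$\sqrt n\,N(0)=(nh^3)^{-1/2}\,nh^{3/2}N(0).$$

**Centring.** If $\sqrt n\mu_n\to0$, then $\sqrt{nh}\,a(x)^\top\mu_n\to0$ by (10). If $n\lambda=O(1)$, then (3) and (9) give
$$\sqrt{nh}\,|b(x)|+\sqrt n\,|\mu_n|\lesssim\sqrt n\,\|b\|\to0 .\qquad∎$$

## References

[CCJ] M. D. Cattaneo, R. K. Crump and M. Jansson. Small bandwidth asymptotics for density-weighted average derivatives. *Econometric Theory* 30 (2014), 176–200.

[CJW] L. Cai, L. Jin and S. Wang. Oracally efficient estimation and simultaneous inference in partially linear single-index models for longitudinal data. *Electron. J. Statist.* 14 (2020), 2395–2438.

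[CS] G. Cheng and Z. Shang. Joint asymptotics for semi-nonparametric regression models with partially linear structure. *Ann. Statist.* 43 (2015), 1351–1390.

[Ha] P. Hall. Central limit theorem for integrated square error of multivariate nonparametric density estimators. *J. Multivariate Anal.* 14 (1984), 1–16.

[KP] A. K. Kuchibhotla and R. K. Patra. Efficient estimation in single index models through smoothing splines. *Bernoulli* 26 (2020), 1587–1618.

[LPDT] G. Li, H. Peng, K. Dong and T. Tong. Simultaneous confidence bands and hypothesis testing for single-index models. *Statist. Sinica* 24 (2014), 937–955.

[Ma] P. Massart. About the constants in Talagrand's concentration inequalities for empirical processes. *Ann. Probab.* 28 (2000), 863–884.

[Si] B. W. Silverman. Spline smoothing: the equivalent variable kernel method. *Ann. Statist.* 12 (1984), 898–916.

[TD] J. Tang and H. Dette. Simultaneous semiparametric inference for single-index models. arXiv:2407.01874 (2024).

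[VW] A. W. van der Vaart and J. A. Wellner. *Weak Convergence and Empirical Processes*. Springer, 1996.
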